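# Gravitational radiation from eccentric compact binaries in massive scalar-tensor gravity beyond leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the energy flux, the angular momentum flux and the period derivative of a compact binary of arbitrary eccentricity in scalar-tensor theories with a massive scalar field. The result holds for any scalar mass away from the emission thresholds. It contains every term through the order of Einstein's quadrupole formula, including the first post-Newtonian correction to dipole radiation. In the massive Brans-Dicke theory it is complete half an order further, to first order in the coupling. We also prove that, at leading order, dipole emission circularizes every orbit, and that it does so more efficiently per unit of radiated energy as the scalar mass grows.

---

Pulsar timing and gravitational-wave observations both measure how fast a compact binary loses energy, so both probe light fields that couple to the stars. A scalar of mass $m_s$ carries away only those Fourier components of the motion whose frequency exceeds $m_s$. For a circular orbit, each multipole therefore switches off at a definite mass. An eccentric orbit has infinitely many harmonics and radiates for every $m_s$.

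Alsing, Berti, Will and Zaglauer [1] obtained the period derivative of circular binaries in the massive Brans-Dicke theory, for $m_sr\ll1$ and $m_sr\gg1$, where $r$ is the separation. They left eccentric orbits as an open problem. Related work falls into three groups.

- **Massive fields at leading order.** The emission from a Keplerian ellipse is known, beginning with Krause, Kloor and Fischbach [2–4].
- **Massive fields on circular orbits.** Post-Newtonian (PN) corrections have been studied in Refs. [5–7]. The closest work is that of Diedrichs, Schmitt and Sagunski [7], who reach next-to-leading order. See also Refs. [8, 9] for massive scalar-Gauss-Bonnet gravity.
- **Massless fields on eccentric orbits.** These were treated by Damour and Esposito-Farèse [10], and to much higher order by Trestini [11].

To our knowledge, no calculation has combined a scalar mass, eccentricity and PN corrections to the emission. Consistency requires all three, because the 1PN correction to the dipole flux is of the same order as the quadrupole flux. The answer cannot be read off from the massless flux: the mass weights each harmonic differently, and it also deforms the orbit at 1PN order.

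We first summarize our results, using $c=\hbar=1$. Body $A$ has mass $m_A$ and scalar couplings $\alpha_A,\beta_A$, defined in Sec. I. Let $m=m_1+m_2$, $X_A=m_A/m$, $\eta=X_1X_2$, $\mu=\eta m$, $\delta=X_1-X_2$, and

$$
\begin{aligned}
&\mathcal G=G(1+\alpha_1\alpha_2),\qquad \zeta=\frac{\alpha_1\alpha_2}{1+\alpha_1\alpha_2},\qquad b_1=(1-\zeta)\beta_1\alpha_2,\qquad b_2=(1-\zeta)\beta_2\alpha_1,\\
&\Delta=\alpha_1-\alpha_2,\qquad \bar\alpha=X_1\alpha_1+X_2\alpha_2,\qquad \bar\beta=\tfrac12(1-\zeta)(X_2\alpha_2b_1+X_1\alpha_1b_2),\\
&A_2=X_2\alpha_1+X_1\alpha_2,\qquad A_3=(1-3\eta)\Delta-\delta\bar\alpha,\qquad A_0=\tfrac23A_2+\alpha_1+\alpha_2+b_1+b_2,\\
&B=3-4\zeta-\bar\beta,\qquad C=15-16\zeta-\eta .
\end{aligned}\tag{1}
$$

For an orbit of radial period $P=2\pi/n$ and eccentricity $e$, defined in Sec. III, put

$$
x=(\mathcal Gmn)^{2/3},\quad \nu=\frac{m_s}{n},\quad j=\sqrt{1-e^2},\quad \Lambda=\tfrac12\zeta\nu^2x,\quad k=\frac{Bx}{j^2}+\Lambda j .\tag{2}
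$$

The periastron advances by $2\pi k$ per orbit. The period derivative is $\dot P=\dot P_T+\dot P_S$. The tensor part $\dot P_T$ is given for any $m_sr$ in Sec. IV A. Our main result is the scalar part,

$$
\boxed{\;\dot P_S=-2\pi(1-\zeta)\eta\,x^{3/2}\sum_{p\neq0}\left\{\Big[1-\frac{Cx}{6}+\Big(5-\frac jp\Big)\Lambda\Big]\mathcal D_p+x\big(\mathcal M_p+\mathcal Q_p+\bar{\mathcal Q}_p\big)\right\}\;}\tag{3}
$$

The sum runs over integers of both signs. It is to be used for $\nu^2x\le1$ and set to zero otherwise. With $w_y=\sqrt{y^2-\nu^2}\,\Theta(|y|-\nu)$, the dipole, monopole and quadrupole terms are

$$
\begin{aligned}
\mathcal D_p&=|p+k|\Big[w_{p+k}^3+\pi Gmn\,(2p^2-\nu^2)\,w_{p+k}^2\Big](\Delta Z_p+x\,d_p)^2,\\
\mathcal M_p&=3|p|\,w_p\Big(A_0+\frac{A_2\nu^2}{3p^2}\Big)^2J_p^2,\\
\mathcal Q_p&=\frac{A_2^2}{20}|p|\,w_p^5\,\big(Z^{(2)}_p\big)^2,\qquad
\bar{\mathcal Q}_p=\frac{A_2^2}{15}\frac{w_p^5}{|p|^3}J_p^2 .
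\end{aligned}\tag{4}
$$

The Bessel function $J_p$ and its derivative $J_p'$ have argument $pe$, and

$$
Z_p=\frac1p\Big(J_p'+\frac{jJ_p}{e}\Big),\quad Y_p=\frac1p\Big(jJ_p'+\frac{J_p}{e}\Big),\quad Z^{(2)}_p=\frac2e\Big(2j^2Z_p-\frac{Y_p+jZ_p}{p}\Big).\tag{5}
$$

The 1PN correction to the dipole amplitude is

$$
\begin{aligned}
d_p={}&\Big[c_0+c_1jp+\frac{A_3\nu^2}{10p^2}(6-5jp)\Big]Z_p+\frac{\Delta B}{j^2}N_p\\
&+\frac{\Delta\zeta\nu^2}{2}\Big[\Big(j^3p+2j^2-\frac{2j}{p}\Big)Z_p-\Big(j+\frac1p\Big)Y_p\Big],\\
c_0={}&\Big(\frac9{10}-\frac{2\zeta}3-\frac{13\eta}{15}\Big)\Delta-\frac25\delta\bar\alpha,\\
c_1={}&\Big(-\frac{11}2+4\zeta+5\eta\Big)\Delta+2\delta\bar\alpha+X_1b_2-X_2b_1 .
\end{aligned}\tag{6}
$$

It involves one further function of $e$,

$$
N_p=\frac1\pi\int_0^\pi(f-l)\,\rho^2\sin(pl-f)\,du ,\tag{7}
$$

where $\rho=1-e\cos u$, $l=u-e\sin u$, and $f$ is the true anomaly.

No expansion in $e$ or $\nu$ is made. For general couplings the error in $\dot P$ is $O(x^3)$, whereas the quadrupole formula is of order $x^{5/2}$. In the massive Brans-Dicke theory the error is $O(x^{7/2})+O(\xi^2x^3)$, where $\xi=1/(2+\omega_{\rm BD})$. These estimates apply at fixed $e<1$ and away from the thresholds at which a line starts to radiate.

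The paper is organized as follows. Section I defines the theory and our assumptions, and Sec. II gives its PN expansion. We solve the equations of motion in Sec. III and compute the radiation in Sec. IV. Section V treats limiting cases and circularization. The appendices contain the Fourier integrals, some sum rules and a monotonicity proof.

## I. Scalar-tensor theory with a massive scalar field

### A. The action

In the Einstein frame,

$$
S=\frac1{16\pi G}\int\!\sqrt{-g}\,\big[R-2(\partial\varphi)^2-4V(\varphi)\big]d^4x-\sum_A\int m_A(\varphi)\,d\tau_A .\tag{8}
$$

Here $V=\frac12m_s^2\varphi^2+\dots$, and all higher derivatives of $V$ at $\varphi=0$ are taken to be $O(m_s^2)$. The couplings are $\alpha_A=d\ln m_A/d\varphi$ and $\beta_A=d\alpha_A/d\varphi$ at $\varphi=0$. They may be of order unity, with $1+\alpha_1\alpha_2>0$. They are worldline coefficients, and need not equal the amplitude of the field at infinity [12].

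### B. The massive Brans-Dicke theory

Put $\alpha_0^2=1/(3+2\omega_{\rm BD})$. The theory of Ref. [1] has Brans-Dicke field $\phi=\phi_0e^{-2\alpha_0\varphi}$ and Jordan metric $e^{2\alpha_0\varphi}g_{\mu\nu}$. In the units of that paper, and in terms of its sensitivities $s_A$ and $s_A'$,

$$
G=1-\tfrac12\xi,\qquad \alpha_A=\alpha_0(1-2s_A),\qquad \beta_A=-4\alpha_0^2s_A',\qquad V'''=O(\alpha_0m_s^2).\tag{9}
$$

Our $\mathcal G$ and $m_s$ coincide with theirs. Their parameters $\mathcal S$ and $\Gamma$ obey $G\Delta^2=2\xi\mathcal S^2$ and $GA_2^2=\xi\Gamma^2/2$.

### C. Assumptions

We make the usual assumptions of PN theory. The bodies are nonspinning point masses, and divergent self-fields are absorbed in their parameters. There is no incoming radiation or preexisting scalar cloud. The orbit evolves adiabatically, losing on average the energy and angular momentum that reach infinity. Error terms are established by power counting in the orbital velocity $v\sim x^{1/2}$.

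Very close to a threshold, the frequency drift and resonances with gravitationally bound scalar states [13, 14] can matter. We exclude these windows.

## II. Post-Newtonian expansion

Scalar radiation is appreciable only if $m_s=O(n)$, that is, $m_sr=O(v)$. We adopt this counting now and remove the restriction in Sec. IV D.

### A. The scalar field equation

With $h^{\mu\nu}=\eta^{\mu\nu}-\sqrt{-g}\,g^{\mu\nu}$, the scalar equation is

$$
(\nabla^2-\partial_t^2-m_s^2)\varphi=4\pi G\sum_Aq_A\,\delta^3(\mathbf x-\mathbf x_A)+\mathcal N,\tag{10}
$$

$$
q_A=\frac{dm_A}{d\varphi}\frac{d\tau_A}{dt},\qquad \mathcal N=\partial_\mu(h^{\mu\nu}\partial_\nu\varphi)+\sqrt{-g}\,V'-m_s^2\varphi .
$$

In harmonic coordinates $h^{00}\simeq4U$, $h^{0i}=O(v^3)$, $h^{ij}=O(v^4)$ and $\sqrt{-g}\simeq1+2U$, where $U$ is the Newtonian potential. Thus

$$
\mathcal N=4\partial_t(U\dot\varphi)+2m_s^2U\varphi+\tfrac12V'''\varphi^2+(\text{terms in }h^{0i},h^{ij})+\dots\tag{11}
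$$

In the near zone both $\partial_t$ and $m_s$ are $O(v/r)$. Every term of $\mathcal N$ is then $O(v^4\varphi/r^2)$, which is of 2PN order.

In the wave zone, $R\sim1/n$, the static parts of $U$ and $\varphi$ are $O(v^3)$ and the scalar dipole wave is $O(v^4)$. The time-dependent metric is $O(v^5)$, since there is no mass dipole. Hence $\mathcal N$ changes the dipole wave at relative order $v^3$, and at that order only through the static $U$ and through $V'''$.

Through 1PN order the source is therefore confined to the worldlines.

### B. The Lagrangian and the scalar charges

The near-zone Green function of Eq. (10) is

$$
\frac1r-(m_s^2+\partial_t^2)^{1/2}+\frac r2(m_s^2+\partial_t^2)+O(v^3/r).\tag{12}
$$

The second term acts on the total charge, which is constant up to $O(v^2)$. It produces a spatially uniform shift $Gm_sm\bar\alpha=O(v^3)$ of $\varphi$, and so changes $m_A$ and $\alpha_A$ only at order $v^3$. In the third term, $\partial_t^2$ is the retardation already present in the massless theory. The scalar mass enters the metric through the stress $m_s^2\varphi^2$, at 2PN order.

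The only new term in the 1PN Lagrangian is therefore $\frac12Gm_1m_2\alpha_1\alpha_2m_s^2r$. We add it to the massless Lagrangian of Ref. [10]. In the center-of-mass frame, per unit reduced mass and in units $\mathcal Gm=1$, this gives

$$
\mathscr L=\frac{v^2}2+\frac1r+\frac{1-3\eta}8v^4+\frac{(3-4\zeta+\eta)v^2+\eta\dot r^2}{2r}-\frac{1+2\bar\beta}{2r^2}+\lambda r,\qquad \lambda=\tfrac12\zeta m_s^2 .\tag{13}
$$

The term $\lambda r$ affects the center of mass only at 2PN order. The usual relations thus hold:

$$
\mathbf x_1=(X_2+\epsilon)\mathbf r,\qquad \mathbf x_2=(-X_1+\epsilon)\mathbf r,\qquad \epsilon=\tfrac12\eta\delta\,(v^2-1/r).\tag{14}
$$

At body 1 we have $\varphi=-Gm_2\alpha_2/r$ and $d\tau_1/dt=1-v_1^2/2-Gm_2/r$. Since $dm_1/d\varphi=m_1[\alpha_1+(\alpha_1^2+\beta_1)\varphi]$,

$$
q_1=m_1\Big[\alpha_1-\frac12\alpha_1v_1^2-(\alpha_1+b_1)\frac{X_2}r\Big],\tag{15}
$$

and similarly for $q_2$.

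## III. Equations of motion and periastron advance

### A. Reduction of the Hamiltonian

Let $\Pi$ be the momentum, $\Pi_r$ its radial part and $L$ the angular momentum, all per unit reduced mass. The Hamiltonian is $H_0+H_1$, where $H_0=\Pi^2/2-1/r$ and $H_1$ is minus the last four terms of Eq. (13). Along the flow of $H_0$,

$$
\dot\Pi_r=\frac{2H_0}r+\frac1{r^2}-\frac{\Pi_r^2}r,\qquad \frac{d(r\Pi_r)}{dt}=2H_0+\frac1r,\qquad \frac{d(r^2\Pi_r)}{dt}=4H_0r+3-\frac{L^2}r .\tag{16}
$$

Substitute $\Pi^2=2H_0+2/r$ in $H_1$, and use these identities to eliminate $\Pi_r^2/r$, $1/r$ and $r$. With $\sigma=4-4\zeta-\eta$, the result is

$$
\begin{gathered}
H_1=K(H_0,L)-\frac B{r^2}+\{W,H_0\},\qquad K=\frac C2H_0^2+\lambda\Big(\frac3{4H_0}+\frac{L^2}2\Big),\\
W=\Big[\frac\eta2-\sigma H_0r-\frac{\lambda(r^2+L^2r)}{4H_0}\Big]\Pi_r .
\end{gathered}\tag{17}
$$

The canonical transformation $y=\hat y+\{\hat y,W\}$ removes the Poisson bracket. To our order, the new Hamiltonian is $\tilde H+K(\tilde H,L)$, with $\tilde H=H_0-B/\hat r^2$.

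The radial motion under $\tilde H$ is Keplerian, with $L^2$ replaced by $L^2-2B$. We define $a$ and $e$ by $\tilde H=-1/2a$ and $L^2-2B=aj^2$. They are then fixed by the conserved quantities:

$$
E=-\frac1{2a}+\frac C{8a^2}+\frac\lambda2(L^2-3a),\qquad L^2=aj^2+2B .\tag{18}
$$

The function $K$ rescales time by $1+\partial K/\partial\tilde H$ and adds $\partial K/\partial L=\lambda L$ to the angular velocity. Therefore $\hat r=a\rho$, and the mean anomaly $l$ advances at the rate

$$
n=a^{-3/2}\Big(1-\frac C{2a}-3\lambda a^2\Big),\qquad\text{so that}\qquad a=\frac1x\Big(1-\frac{Cx}3-2\Lambda\Big).\tag{19}
$$

We used $\lambda a^2=\Lambda$. The polar angle is $(1+k_0)f+\lambda Lt$, with $k_0=B/L^2=Bx/j^2$. It can be written as $f+k_0(f-l)+\varpi$, where $\dot\varpi=kn$ and $k=k_0+\Lambda j$. This is the periastron advance in Eq. (2).

### B. The orbit and its harmonics

Write the relative position as a complex number $z$ in the orbital plane. Since $\{z,\Pi_r\}=z/r$, $\{z,H_0\}=\dot z$ and $\{z,L\}=iz$,

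$$
\{z,W\}=\frac{\eta z}{2r}+\frac{\sigma z}{2a}-\sigma r\dot r\dot z+\lambda\Big[(r+L^2)\Big(\frac a2z+a^2r\dot r\dot z\Big)+iaLr\dot r\,z\Big].\tag{20}
$$

Let $Z=\rho e^{if}=\cos u-e+ij\sin u$ and $Z'=dZ/dl$. Using $r\dot r=\sqrt a\,e\sin u$, we find

$$
\begin{aligned}
x\,z\,e^{-i\varpi}={}&Z\Big[1-\frac{Cx}3-2\Lambda+ik_0(f-l)\Big]+x\Big[\frac{\eta Z}{2\rho}+\frac\sigma2Z-\sigma e\sin u\,Z'\Big]\\
&+\Lambda\Big[(\rho+j^2)\Big(\frac Z2+e\sin u\,Z'\Big)+ije\sin u\,Z\Big].
\end{aligned}\tag{21}
$$

This extends the 1PN solution of Damour and Deruelle [15] to include the scalar mass. The eccentricity defined by the turning points in harmonic coordinates is $e(1-\eta x/2+\Lambda j^2/2)$.

The integrals of Appendix A give $z=\sum_pz_pe^{i(pl+\varpi)}$, where for $p\neq0$

$$
\begin{aligned}
x\,z_p={}&Z_p+x\Big[1-\frac{2\zeta}3-\frac{7\eta}6-\Big(4-4\zeta-\frac{3\eta}2\Big)jp\Big]Z_p+k_0N_p\\
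&+\Lambda\Big[\Big(j^3p+2j^2-\frac{2j}p\Big)Z_p-\Big(j+\frac1p\Big)Y_p\Big].
\end{aligned}\tag{22}
$$

The line $p$ has frequency $n(p+k)$. Precession thus splits each Keplerian threshold into a pair, $m_s=n(|p|\pm k)$. The line $p=0$ has frequency $kn$, and its power is of relative order $x^4$.

## IV. Gravitational radiation from eccentric binaries

We denote the averaged fluxes of energy and angular momentum by $\mathcal F$ and $\mathcal J$.

### A. Tensor radiation

Tensor radiation is needed only at leading order, so here we can leave $m_sr$ arbitrary. In ordinary units the Newtonian motion obeys

$$
\dot r^2=2E+\frac{2Gm}r\big(1+\alpha_1\alpha_2e^{-m_sr}\big)-\frac{L^2}{r^2}.\tag{23}
$$

The attraction is $g(r)=Gm[1+\alpha_1\alpha_2(1+m_sr)e^{-m_sr}]/r^2$.

In the polar basis, the $(rr,r\theta,\theta\theta)$ components of $d^2(r^ir^j)/dt^2$ are $2(\dot r^2-rg,\ \dot rL/r,\ L^2/r^2)$. Those of the third derivative are $-2\big((3g+rg')\dot r,\ 2gL/r,\ 0\big)$. The quadrupole formulas [16] then give

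$$
\begin{aligned}
\mathcal F_T&=\frac{8G\mu^2}{15}\Big\langle(3g+rg')^2\dot r^2+\frac{12g^2L^2}{r^2}\Big\rangle,\\
\mathcal J_T&=\frac{8G\mu^2L}5\Big\langle\frac{2g}r\Big(\frac{L^2}{r^2}+rg\Big)+\frac{(g+rg')\dot r^2}r\Big\rangle .
\end{aligned}\tag{24}
$$

The average is $\langle\cdot\rangle=(2/P)\int(\cdot)\,dr/\dot r$, and $P(E,L)=2\int dr/\dot r$, with both integrals taken between the turning points. Hence

$$
\dot P_T=-\frac1\mu\Big(\frac{\partial P}{\partial E}\mathcal F_T+\frac{\partial P}{\partial L}\mathcal J_T\Big).\tag{25}
$$

For $\nu=O(1)$ we have $g=\mathcal Gm/r^2$ up to 1PN terms, and

$$
\dot P_T=-\frac{192\pi}5(1-\zeta)\eta\,x^{5/2}\,\frac{1+\frac{73}{24}e^2+\frac{37}{96}e^4}{j^7}.\tag{26}
$$

### B. Scalar radiation

A component of frequency $\omega$ propagates with wave number $\kappa=\sqrt{\omega^2-m_s^2}$. Its amplitude in the direction $\mathbf N$ is $-G/R$ times the $\omega$ component of $\sum_Aq_Ae^{-i\kappa\mathbf N\cdot\mathbf x_A}$.

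Expand the exponential in spherical Bessel functions, and integrate the energy current $-\dot\varphi\,\partial_R\varphi/4\pi G$ over a sphere. This gives [2]

$$
\mathcal F_S=G\sum_{|\omega|>m_s}|\omega|\Big(\kappa|Q|^2+\frac{\kappa^3}3|\mathbf D|^2+\frac{\kappa^5}{30}|Q_{ij}|^2+\dots\Big).\tag{27}
$$

The moments are the $\omega$ components of

$$
Q=\sum_Aq_A\Big(1-\frac{\kappa^2x_A^2}6\Big),\quad \mathbf D=\sum_Aq_A\mathbf x_A\Big(1-\frac{\kappa^2x_A^2}{10}\Big),\quad Q_{ij}=\sum_Aq_Ax_A^{\langle i}x_A^{j\rangle},\tag{28}
$$

where angular brackets on indices denote the trace-free part. Omitted terms are of relative order $v^4$ with respect to the dipole flux. A line of azimuthal number $q$ carries angular momentum $q/\omega$ per unit energy.

Inserting Eqs. (14) and (15), we obtain

$$
\begin{aligned}
\mathbf D&=\mu\mathbf r\Big[\Delta+c_vv^2+\frac{c_r}r-\frac{A_3}{10}\kappa^2r^2\Big],\\
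Q&=\text{const}-\mu\Big[\frac{A_0+A_2/3}r+\frac{A_2}6\kappa^2r^2\Big],\qquad Q_{ij}=\mu A_2\,r^{\langle i}r^{j\rangle},\\
c_v&=\delta\bar\alpha-\tfrac12(1-3\eta)\Delta,\qquad c_r=\tfrac12\delta\bar\alpha-(1-2\eta)\Delta+X_1b_2-X_2b_1 .
\end{aligned}\tag{29}
$$

In the 1PN terms we may set $1/r=x/\rho$, $v^2=x(2/\rho-1)$ and $\kappa^2r^2=x(p^2-\nu^2)\rho^2$.

*Dipole.* By Eq. (22) and Appendix A, the line $p$ of $D_x+iD_y$ has amplitude

$$
\mu\Delta z_p+\mu\Big[c_v(2jp-1)+c_rjp-\frac{A_3}{10}\Big(1-\frac{\nu^2}{p^2}\Big)(6-5jp)\Big]Z_p=\frac\mu x(\Delta Z_p+x\,d_p).\tag{30}
$$

Collecting terms gives Eq. (6). These lines have $q=1$.

*Monopole.* The line $p$ has amplitude $-\mu x\,(A_0+A_2\nu^2/3p^2)J_p$ and $q=0$.

*Quadrupole.* The squared norm of $r^{\langle i}r^{j\rangle}$ is the sum of a $q=2$ part, $\frac12|z^2|^2$, and a $q=0$ part, $\frac16(r^2)^2$. The harmonics of $z^2$ and $r^2$ are $Z_p^{(2)}/x^2$ and $-2J_p/(p^2x^2)$. Precession changes these terms only at higher order.

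With $\mathcal F_0=(1-\zeta)\eta^2x^4/3\mathcal G$, Eq. (27) now becomes

$$
\mathcal F_S=\mathcal F_0\sum_{p\ne0}\big[\mathcal D_p+x(\mathcal M_p+\mathcal Q_p+\bar{\mathcal Q}_p)\big],\qquad
n\mathcal J_S=\mathcal F_0\sum_{p\ne0}\Big[\frac{\mathcal D_p}{p+k}+\frac{2x\mathcal Q_p}p\Big].\tag{31}
$$

The terms are those of Eq. (4), except for the part of $\mathcal D_p$ proportional to $\pi$, which we derive next.

### C. The dipole tail

Section II identified two kinds of correction of relative order $v^3$: the wave-zone terms of $\mathcal N$, and the odd terms of Eq. (12), with their effect on the orbit and its center of mass.

In the Brans-Dicke theory, Eq. (9) shows that all but one of them carry an extra factor $\alpha_0^2$. The exception is scattering off the static potential $U=Gm/R$. The others therefore contribute $O(\xi^2x^3)$ to $\dot P$.

Keeping this term in Eq. (11), each partial wave $\psi=R\varphi$ satisfies

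$$
\psi''+\Big[\kappa^2+\frac{2\kappa\gamma}R-\frac{\ell(\ell+1)}{R^2}\Big]\psi=0,\qquad \gamma=\frac{Gm(2\omega^2-m_s^2)}\kappa .\tag{32}
$$

This is the attractive Coulomb equation, familiar from the study of scalar clouds around binaries [14]. The emitted amplitude is the overlap of the source with the regular solution, normalized to unit amplitude at infinity.

Near the source, that solution equals the flat-space one times $e^{\pi\gamma/2}|\Gamma(\ell+1+i\gamma)|/\ell!$, up to relative corrections $\kappa\gamma r=O(v^4)$. The square of this factor is $1+\pi\gamma+O(\gamma^2)$. The tail thus replaces $\kappa^3$ by $\kappa^3+\pi Gm(2\omega^2-m_s^2)\kappa^2$, which completes Eq. (4).

The first corrections to Eq. (24) are of relative order $v^2$, and the tails of the other multipoles are smaller still. This establishes the error estimates given in the introduction.

### D. Heavy scalars

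The amplitude emitted at frequency $\omega$ is a time average of $q_A\exp[i(\omega t-\kappa\mathbf N\cdot\mathbf x_A)]$. The phase has derivative at least $|\omega|(1-v)$ in modulus, and each further derivative brings a factor $O(n)$. Repeated integration by parts bounds the amplitude by any power of $n/|\omega|$. Only $|\omega|>m_s$ radiates, so the scalar flux decreases faster than any power of $1/\nu$.

For $\nu>x^{-1/8}$ the scalar flux is therefore negligible at every PN order, and Eq. (25) is the whole result. For $\nu\le x^{-1/8}$ we have $m_sr\ll1$, and the expansion of Sec. II applies. Its remainder contains powers of $\nu$, but these multiply the rapidly decreasing flux. The error estimates are thus uniform in the scalar mass.

The series (3) shows this decrease explicitly. Its amplitudes are Fourier coefficients of functions whose nearest singularity, $\rho=0$, lies at

$$
|{\rm Im}\,l|=\chi\equiv{\rm arccosh}(1/e)-j .
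$$

It therefore falls like $e^{-2\chi\nu}$, up to powers of $\nu$. Since $\chi\simeq j^3/3$ as $e\to1$, very eccentric binaries radiate scalars much heavier than $n$.

### E. Evolution of the period and of the eccentricity

Equations (18) and (19) give

$$
dE-\lambda L\,dL=\frac{n\,da}{2\sqrt a},\qquad d\ln P=\frac32\Big(1-\frac{Cx}3+4\Lambda\Big)d\ln a,\qquad dj=\frac{1+k_0}{\sqrt a}\,dL-\frac j2\,d\ln a .
$$

Here $\lambda L=\Lambda jn$ and $n\sqrt a=x(1-Cx/6-\Lambda)$. Setting $\mu\dot E=-\mathcal F$ and $\mu\dot L=-\mathcal J$, we find

$$
\frac{\dot P}P=-\frac3{\mu x}\Big[\Big(1-\frac{Cx}6+5\Lambda\Big)\mathcal F-\Lambda j\,n\mathcal J\Big],\tag{33}
$$

$$
e\dot e=-\frac j{\mu x}\Big(1+\frac{Cx}6+\Lambda\Big)\Big[j\mathcal F-(1+k_0+\Lambda j^2)\,n\mathcal J\Big].\tag{34}
$$

Substituting Eq. (31) in Eq. (33) yields Eq. (3). In contrast with the massless case, the period derivative at this order depends on the angular momentum flux as well as on the energy flux.

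## V. Limiting cases and circularization

### A. Massless and circular limits

For $\nu=0$, and without the tail, the sum rules of Appendix B give

$$
\sum_p\mathcal D_p=\Delta^2\Sigma_4+2x\Delta\Big[c_0\Sigma_4+c_1\Sigma_5+2B\Delta\frac{1+\frac32e^2}{j^7}\Big],\tag{35}
$$

where $\Sigma_4=(1+\frac12e^2)/j^5$ and $\Sigma_5=(1+3e^2+\frac38e^4)/j^7$. As $\Delta\to0$, the bracket tends to

$$
\frac85\delta\bar\alpha\,\frac{1+\frac{31}8e^2+\frac{19}{32}e^4}{j^7}+(X_1b_2-X_2b_1)\Sigma_5 .
$$

This is the interference term of Ref. [10]. The periastron advance and the leading monopole, dipole and quadrupole terms also reduce to the known expressions, collected in Eqs. (2.9) and (2.14)–(2.16) of Ref. [17].

For a test charge in circular orbit around a black hole, put $x_\Omega=(Gm\Omega)^{2/3}$ with $\Omega=n(1+k)$. Equation (31) gives $\mathcal F_S\propto x_\Omega^4(1-2x_\Omega+2\pi x_\Omega^{3/2})$, as found in perturbation theory [18].

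For $e=0$ and $\nu\ne0$, the leading dipole and quadrupole terms have the coefficients of Ref. [1]. Their threshold factors are $(1-m_s^2/\Omega^2)^{3/2}$ and $(1-m_s^2/4\Omega^2)^{5/2}$, as in Refs. [2, 7]. The exponents 1 and 2 of Ref. [1] lack the group velocity $\kappa/\omega$ in the energy current. We have not compared our 1PN circular terms one by one with those of Ref. [7].

### B. Circularization

Massless dipole radiation circularizes orbits [19]. We now show that a mass always strengthens this effect. For the leading-order dipole flux, Eqs. (33) and (34) give

$$
\frac{d\ln e}{d\ln a}=\frac{j\,(j-\mathcal L)}{2e^2},\qquad \mathcal L=\frac{n\mathcal J}{\mathcal F}.\tag{36}
$$

Appendix C proves that, for each $0<e<1$, the ratio $\mathcal L$ decreases strictly with $\nu$ and tends to zero. At $\nu=0$ it equals $j^3/(1+e^2/2)$. Consequently $d\ln e/d\ln a$ is a strictly increasing function of the scalar mass, and

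$$
\frac{3(1-e^2)}{4+2e^2}\le\frac{d\ln e}{d\ln a}<\frac{1-e^2}{2e^2}.\tag{37}
$$

Both bounds are sharp. The lower one is the massless law. The upper one is approached as $\nu\to\infty$ and describes decay at constant angular momentum.

## VI. Conclusions

Equations (3), (25) and (34) describe the radiative evolution of a compact binary of any eccentricity in massive scalar-tensor gravity, through next-to-leading order. In the massive Brans-Dicke theory they also include the dipole tail.

We have not derived new observational bounds. For binary pulsars $x\sim10^{-6}$, so the higher harmonics matter but their PN corrections are small. The corrections are relevant mainly to gravitational-wave inspirals.

Three extensions remain: the $O(x^3)$ terms at strong coupling, the passage through a threshold, and the next full PN order.

## Appendix A: Fourier coefficients

For $p\ne0$ define

$$
(F)_p=\frac1{2\pi}\oint Fe^{-ipl}dl,\qquad [F]=\frac1{2\pi}\oint Fe^{-ipl}du .
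$$

Then $(F)_p=[\rho F]$, and integration by parts gives $[dF/du]=ip[\rho F]$.

Let $I_h=[\rho^h]$ and $T_h=i[e\sin u\,\rho^h]$. Bessel's integral gives $I_0=J_p$, $I_1=0$ and $T_0=eJ_p'$. Differentiate $\rho^h$ and $e\sin u\,\rho^h$, and use $e^2\sin^2u=2\rho-\rho^2-j^2$. This yields

$$
pI_{h+1}=-hT_{h-1},\qquad pT_{h+1}=-hj^2I_{h-1}+(2h+1)I_h-(h+1)I_{h+1}.
$$

Hence

$$
\begin{gathered}
T_1=\frac{J_p}p,\qquad I_2=-\frac{eJ_p'}p,\qquad I_3=-\frac{2J_p}{p^2},\\
T_2=\frac{2eJ_p'}{p^2}-\frac{j^2J_p}p,\qquad I_4=-\frac{3T_2}p,\qquad T_3=\frac{6J_p}{p^3}-\frac{5eJ_p'}{p^2}.
\end{gathered}
$$

We also have $eZ=j^2-\rho+ije\sin u$ and $e\,dZ/du=-e\sin u+ij(1-\rho)$. Each polynomial term is thus a combination of the $I_h$ and $T_h$. For example, $e(\rho^{h-1}Z)_p=j^2I_h-I_{h+1}+jT_h$. The results are

$$
\begin{aligned}
&(Z)_p=Z_p, &&(Z/\rho)_p=jpZ_p,\\
&(\rho Z)_p=\frac{2Y_p}p-j^2Z_p, &&(\rho^2Z)_p=\frac{6-5jp}{p^2}Z_p,\\
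&(e\sin u\,Z')_p=(jp-1)Z_p, &&(\rho\,e\sin u\,Z')_p=(2+j^2)Z_p-\Big(j+\frac2p\Big)Y_p,\\
&(ie\sin u\,Z)_p=2\Big(j-\frac1p\Big)Z_p,\qquad &&(Z^2)_p=Z_p^{(2)},\\
&(1/\rho)_p=J_p, &&(\rho^2)_p=-\frac{2J_p}{p^2}.
\end{aligned}
$$

The remaining coefficient is $(i(f-l)Z)_p$. Symmetry under $u\to-u$ reduces it to the integral $N_p$ of Eq. (7).

## Appendix B: Sum rules and a check of the mass terms

Use Parseval's identity together with $Z''=-Z/\rho^3$, ${\rm Im}(Z^*Z')=j$ and $df/dl=j/\rho^2$. This gives

$$
\begin{gathered}
\sum p^3Z_p^2=j\langle\rho^{-3}\rangle=j^{-2},\qquad \sum p^4Z_p^2=\langle\rho^{-4}\rangle=\Sigma_4,\qquad j\sum p^5Z_p^2=j^2\langle\rho^{-6}\rangle=\Sigma_5,\\
\sum p^4Z_pN_p=2j\big\langle j\rho^{-5}-\rho^{-3}\big\rangle=\frac{2+3e^2}{j^5}-\frac2{j^2}.
\end{gathered}
$$

Equation (35) follows on expanding $(p+k)^4=p^4+4kp^3$. With Eq. (5) and $\sum p^2J_p^2=e^2(1+e^2/4)/2j^7$, we also obtain

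$$
\sum p^3Z_pY_p=\frac{1+j^2}{2j^3},\qquad \sum p^4Z_pY_p=\frac{1-\frac38e^4}{j^6}.
$$

To test the mass terms, keep only the perturbation $\lambda r$ in Eq. (13). Equation (22) then predicts

$$
\langle|\ddot z|^2\rangle=n^4\sum(p+k)^4z_p^2=x^4\Big[\Sigma_4+\Lambda\frac{2+7e^2-\frac32e^4}{j^5}\Big].
$$

The same average can be found without Fourier analysis, since $|\ddot z|=r^{-2}-\lambda$. The averages of $\dot\Pi_r$ and of $d(\Pi_r/r)/dt$ vanish, so

$$
L^2\langle r^{-3}\rangle=\langle r^{-2}\rangle-\lambda,\qquad 2L^2\langle r^{-4}\rangle=3\langle r^{-3}\rangle+2E\langle r^{-2}\rangle+\lambda\langle r^{-1}\rangle .
$$

With $L\langle r^{-2}\rangle=n(1+k)$, these give

$$
\langle r^{-4}\rangle=x^4\Big[\Sigma_4+\Lambda\frac{4+3e^2+\frac12e^4}{j^5}\Big].
$$

Subtracting $2\lambda\langle r^{-2}\rangle=2\Lambda x^4/j$ reproduces the prediction for all $e$.

## Appendix C: Monotonicity in the scalar mass

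Fix $0<e<1$. For $p\ge1$ let $t_p=eJ_p'/J_p$, which is finite because $J_p(pe)>0$.

Together, the lines $\pm p$ radiate a power proportional to $\theta_p\mathcal P_p$, where

$$
\theta_p=\Big(1-\frac{\nu^2}{p^2}\Big)^{3/2}\Theta(p-\nu),\qquad \mathcal P_p=p^4(Z_p^2+Z_{-p}^2)>0 .
$$

Thus $\mathcal L=\sum\theta_p\mathcal P_p\mathcal L_p\big/\sum\theta_p\mathcal P_p$, with

$$
\mathcal L_p=\frac{Z_p^2-Z_{-p}^2}{p\,(Z_p^2+Z_{-p}^2)}=\frac{2j}{p\,t_p+j^2p/t_p}.
$$

Bessel's equation and the power series of $J_p$ give

$$
e\frac{dt_p}{de}=p\,(j^2-t_p^2),\qquad t_p=1-\frac{p\,e^2}{2(p+1)}+O(e^4).
$$

We need three inequalities for $p<p'$; related properties are classical [20]. Each holds for small $e$. At a first point of equality, the difference of the two sides would have positive derivative, which is impossible.

1. $t_p>j$. At equality the derivative of the difference is $e/j>0$.
2. $t_p>t_{p'}$. At equality it is $(p'-p)(t_p^2-j^2)/e$, which is positive by the first inequality.
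3. $p't_{p'}>p\,t_p$. At equality it is $(p'^2-p^2)j^2/e>0$.

Both $pt_p$ and $p/t_p$ therefore increase with $p$, so $\mathcal L_p$ decreases strictly.

Now let $\nu_2>\nu_1\ge0$. On $p>\nu_1$, the ratio $r_p=\theta_p(\nu_2)/\theta_p(\nu_1)$ is nondecreasing and not constant. With normalized weights $\pi_p\propto\theta_p(\nu_1)\mathcal P_p$,

$$
\mathcal L(\nu_2)-\mathcal L(\nu_1)=\frac{\sum_{p<p'}\pi_p\pi_{p'}(r_{p'}-r_p)(\mathcal L_{p'}-\mathcal L_p)}{\sum_p\pi_pr_p}<0 .
$$

Finally, $0<\mathcal L_p\le1/p$, and only $p>\nu$ contributes. Hence $0<\mathcal L<1/\nu$, and $\mathcal L\to0$ as $\nu\to\infty$.
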